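\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,mathrsfs}
\usepackage[T1]{fontenc}

\newcommand{\rd}{\mathbf R^d}
\newcommand{\scal}[2]{\langle #1,#2\rangle}
\newcommand{\nm}[2]{\Vert #1\Vert_{#2}}
\newcommand{\cdo}{\,\cdot\,}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cS}{\mathcal S}
\newcommand{\sB}{\mathscr B}
\newcommand{\bq}{{\boldsymbol q}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title[Periodic Gelfand-Shilov distributions]{Periodic Gelfand-Shilov
distributions and the commutativity of convolution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Toft and Nabizadeh identified periodic Gelfand-Shilov distributions with
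the duals of periodic Gevrey classes, and with Fourier series whose
coefficients obey suitable growth conditions. We give a short proof of
their theorem, based on the identity $(f*\phi)*\psi=(f*\psi)*\phi$.
One argument covers every Gevrey order, both the Roumieu and the Beurling
case, and the topologies. We also deduce their descriptions of periodic
elements in modulation spaces and of the corresponding duals.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%

There are two natural notions of a periodic distribution. It may be a
functional on test functions on $\rd$ which is invariant under a lattice,
or it may be a functional on periodic test functions. Fourier series
connect the two.

The classical passage between these notions uses a test function $\eta$
whose lattice translates sum to one. Multiplication by $\eta$ turns
periodic functions into test functions, and periodization goes the other
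way. It follows that the periodic Schwartz distributions are the sums of
the series
\begin{equation}\label{Eq:Series}
\sum_\alpha c(\alpha)e^{i\scal\cdo\alpha}
\end{equation}
with polynomially bounded coefficients, where $\alpha$ runs through the
dual lattice (see \cite[Section 7.2]{Ho}).

For Gevrey classes of order $s$, the polynomials are replaced by the
weights $e^{r|\alpha|^{1/s}}$. Results of this kind go back to
Gorba\v cuk and Gorba\v cuk \cite{GoGo} and Pilipovi\'c \cite{Pil}, and
were extended to compact Lie groups by Dasgupta and Ruzhansky \cite{DaRu}.
Debrouwere and Vindas \cite[Section 3]{DeVi} carried out the classical
argument for non-quasianalytic ultradistributions, which corresponds to
$s>1$. Periodic hyperfunctions, where $s=1$, were treated by Chung, Kim
and Lee \cite{ChKiLe} by means of the heat equation.

The main theorem of Toft and Nabizadeh \cite{ToNa} covers every $s>0$.
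In the Roumieu case it asserts that if $s+t\ge 1$, then the periodic
elements of $(\cS_t^s)'(\rd)$ form the dual of the periodic Gevrey class
of order $s$, and are the series \eqref{Eq:Series} with
$|c(\alpha)|\le C_re^{r|\alpha|^{1/s}}$ for every $r>0$. The difficulty
is to show that a periodic element of $(\cS_t^s)'(\rd)$ has such an
expansion. In \cite{ToNa} the coefficients are defined by a phase space
integral. The expansion is then obtained from the Fourier and short-time
Fourier characterizations of Gelfand-Shilov spaces and their duals,
Poisson's formula, a tensor product theorem, and a convergence lemma for
lattice sums.

Partitions of unity are now available also in quasianalytic
Gelfand-Shilov spaces (see \cite[Section 3.1]{DiPr} and
\cite[Lemma 4.11]{DeNeVi}), so the classical argument offers a second
route. Besides the partition of unity, it requires continuity of
periodization, continuity of multiplication by periodic Gevrey functions,
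and convergence of lattice sums and of Fourier series in the respective
test function spaces.

Our purpose is to give a proof which needs none of these tools. If $f$ is
periodic and $\phi,\psi$ are test functions, then
\begin{equation}\label{Eq:Comm}
(f*\phi)*\psi=(f*\psi)*\phi
\end{equation}
is an identity between continuous periodic \emph{functions}. For their
ordinary Fourier coefficients it reads
$$
c(f*\phi,\alpha)\,\widehat\psi(\alpha)
=c(f*\psi,\alpha)\,\widehat\phi(\alpha).
$$
Hence $c(f*\phi,\alpha)$ is $\widehat\phi(\alpha)$ times a number which
does not depend on $\phi$. These numbers are the coefficients of $f$, and
the expansion of $f$ is the Fourier series of $f*\phi$ at the origin. The
only theorem on Gelfand-Shilov spaces that we quote is the one which tells
when they are non-zero.

The idea has precedents. Regularization, by the heat kernel, is the method
of \cite{ChKiLe}. Commutation relations such as \eqref{Eq:Comm} underlie
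Mikusi\'nski's convolution quotients and Nemzer's periodic Boehmians
\cite{Ne}. The point here is that \eqref{Eq:Comm}, with $\psi$ running
through the modulations of one fixed function, gives both the expansion
and the growth of the coefficients. No approximate identity or density
argument is needed.

In Section \ref{sec2} we prove the main theorem (Theorem \ref{Thm:Main}).
The Beurling statement in \cite{ToNa} includes a borderline case in which
it is false, and we prove it in all other cases (see Remark
\ref{Rem:Border}). The rest of the paper contains applications, on which
that proof does not depend. We recover the results of \cite{ToNa} on
short-time Fourier transforms and, in Section \ref{sec3}, those on
modulation spaces.

%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}\label{sec1}
%%%%%%%%%%%%%%%%%%%%%%%

This section fixes the notation, which is mostly that of \cite{ToNa}.
Throughout, $s,t>0$ satisfy $s+t\ge1$. Alternatives in parentheses refer
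to the Beurling case. We put $\chi_\xi(x)=e^{i\scal x\xi}$,
$\check\phi(x)=\phi(-x)$ and
$\widehat\phi(\xi)=(2\pi)^{-d/2}\int\phi\chi_{-\xi}\,dx$.

\subsection{Gelfand-Shilov spaces and Gevrey weights}

For $h>0$, let $B_h$ be the Banach space of smooth functions on $\rd$ with
finite norm
$$
\nm\phi h=\sup_{\mu,\nu\in\mathbf N^d}\ \sup_{x\in\rd}
\frac{|x^\nu\partial^\mu\phi(x)|}{h^{|\mu+\nu|}\mu!^s\nu!^t}.
$$
Reflection preserves this norm. The space $\cS_t^s(\rd)$
($\Sigma_t^s(\rd)$) is the inductive (projective) limit of the $B_h$, and
we denote it by $X$. A linear form $f$ on $X$ belongs to $X'$ exactly when
$$
\nm fh'=\sup\{\,|\scal f\phi|\,;\ \phi\in X,\ \nm\phi h\le1\,\}
$$
is finite for every (some) $h$. These dual norms define the usual
projective (inductive) limit topology of $X'$. We quote that
\begin{equation}\label{Eq:NonTriv}
\cS_t^s(\rd)\ne\{0\}\ \Leftrightarrow\ s+t\ge1,
\qquad
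\Sigma_t^s(\rd)\ne\{0\}\ \Leftrightarrow\ s+t>1
\end{equation}
(see \cite[Chapter IV, \S8]{GeSh} and \cite[Theorem 3.3]{Pe}).

It is convenient to measure growth by the weights which belong to these
norms (cf.\ the associated functions in \cite{Ko}). For $\sigma,h>0$ let
$$
w_{\sigma,h}(\xi)=\sup_{\mu\in\mathbf N^d}
\frac{|\xi^\mu|}{h^{|\mu|}\mu!^\sigma}
=\prod_{j=1}^d\Big(\sup_{n\ge0}\frac{u_j^n}{n!}\Big)^\sigma,
\qquad u_j=|\xi_j/h|^{1/\sigma}.
$$
The exponential series gives $\frac12e^{u/2}\le\sup_nu^n/n!\le e^u$ for
$u\ge0$. Hence
\begin{equation}\label{Eq:Weights}
2^{-\sigma d}e^{\sigma(u_1+\dots+u_d)/2}\le w_{\sigma,h}(\xi)
\le e^{\sigma(u_1+\dots+u_d)}.
\end{equation}
We fix $A=4^{s+t}$. If $\sigma\in\{s,t\}$, then replacing $h$ by $Ah$
divides each $u_j$ by at least $4$. Therefore
\begin{equation}\label{Eq:Sum}
w_{\sigma,Ah}/w_{\sigma,h}\quad
\text{is integrable, and summable over every lattice.}
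\end{equation}

\subsection{Classes of periodic elements}

Let $E$ be the parallelepiped and $\Lambda$ the lattice spanned by a basis
$e_1,\dots,e_d$ of $\rd$. Let $E'$ and $\Lambda'$ be those spanned by the
dual basis, for which $\scal{e_j}{e_k'}=2\pi\delta_{jk}$. The letters
$\alpha,\beta,\gamma$ always denote points of $\Lambda'$, and
\emph{periodic} means invariant under translations by $\Lambda$. A
continuous periodic function $g$ has the Fourier coefficients
$$
c(g,\alpha)=|E|^{-1}\int_Eg\chi_{-\alpha}\,dx .
$$
They determine $g$, so $g=\sum c(g,\alpha)\chi_\alpha$ everywhere if they
are absolutely summable. By Fubini's theorem,
\begin{equation}\label{Eq:ConvCoeff}
c(g*\phi,\alpha)=(2\pi)^{d/2}c(g,\alpha)\widehat\phi(\alpha),
\qquad\phi\in L^1(\rd).
\end{equation}

Three kinds of spaces are to be compared.
\begin{itemize}
\item The periodic Gevrey class $\cE_s^E$ ($\cE_{0,s}^E$) consists of the
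smooth functions on $\rd/\Lambda$ for which
$$
\nm g{E,h}=\sup_\mu\frac{\nm{\partial^\mu g}{L^\infty}}{h^{|\mu|}\mu!^s}
$$
is finite for some (every) $h$. This space and its dual are topologized in
the same way as $X$ and $X'$.

\item The space $\cG_s^E$ ($\cG_{0,s}^E$) consists of the formal series
$\sum c(\alpha)\chi_\alpha$ such that
$\sup|c(\alpha)|e^{r|\alpha|^{1/s}}$ is finite for some (every) $r>0$.
The space $(\cG_s^E)'$ ($(\cG_{0,s}^E)'$) consists of those such that
$\sup|c(\alpha)|e^{-r|\alpha|^{1/s}}$ is finite for every (some) $r>0$.
They carry the corresponding limit topologies, and we identify a series
with its coefficient sequence $c$.

\item The space $(\cS_t^{E,s})'$ ($(\Sigma_t^{E,s})'$) is the subspace of
periodic elements in $X'$.
\end{itemize}
In proofs we drop the indices and write $\cE$, $\cE'$, $\cG$ and $\cG'$.
By \eqref{Eq:Weights}, the spaces $\cG$ and $\cG'$ and their topologies
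are unchanged if the weights $e^{r|\alpha|^{1/s}}$, $r>0$, are replaced by
$w_{s,h}(\alpha)$, $h>0$. Finally,
$$
(f,g)_E=\sum_\alpha c(f,\alpha)\overline{c(g,\alpha)},
$$
where $c(f,\alpha)$ denotes the coefficients of the series $f$.

\subsection{Modulation spaces}\label{subsec:Mod}

This subsection is needed only for the applications. The short-time
Fourier transform of $f\in X'$ with window $\phi\in X$ is
$$
V_\phi f(x,\xi)=(2\pi)^{-d/2}
\scal f{\chi_{-\xi}\overline{\phi(\cdo-x)}}.
$$
Let $\omega$ be a moderate weight on $\rd$. Then (see \cite{Gr}), for some
$R>0$,
\begin{equation}\label{Eq:Moderate}
\omega(\xi+\eta)\lesssim\omega(\xi)e^{R|\eta|}.
\end{equation}
Let $\bq\in(0,\infty]^d$, and order the dual basis in an arbitrary way.
We let $\sB=L^{\bq}$ and $\sB_0=\ell^{\bq}$ be the mixed Lebesgue spaces
on $\rd$ and $\Lambda'$ with respect to the coordinates in this ordered
basis. For a fixed $\phi\in\cS_{1/2}^{1/2}(\rd)\setminus0$, the spaces
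$M^\infty(\omega,\sB)$ and $W^\infty(\omega,\sB)$ consist of the
$f\in(\cS_{1/2}^{1/2})'(\rd)$ for which
$$
\nm fM=\big\Vert\,\omega\sup_x|V_\phi f(x,\cdo)|\,\big\Vert_{\sB}
\quad\text{and}\quad
\nm fW=\sup_x\nm{\omega V_\phi f(x,\cdo)}{\sB},
$$
respectively, are finite. The space $\cE^E(\omega,\sB_0)$ consists of the
formal series with finite quasi-norm $\nm{c\,\omega}{\sB_0}$.

%%%%%%%%%%%%%%%%%%%%%%%
\section{Characterizations of periodic Gevrey functions and
distributions}\label{sec2}
%%%%%%%%%%%%%%%%%%%%%%%

We first state the main theorem of \cite{ToNa} and its consequences for
short-time Fourier transforms, and then turn to the proofs.

\begin{thm}\label{Thm:Main}
Let $E\subseteq\rd$ be a non-degenerate parallelepiped, and let $s,t>0$
satisfy $s+t\ge1$.
\begin{enumerate}
\item Every series $f=\sum c(\alpha)\chi_\alpha$ in $(\cG_s^E)'$
(in $(\cG_{0,s}^E)'$) converges in $(\cS_t^s)'(\rd)$
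(in $(\Sigma_t^s)'(\rd)$), and
\begin{equation}\label{Eq:Action}
\scal f\phi=(2\pi)^{d/2}\sum_\alpha c(\alpha)\widehat\phi(-\alpha)
\end{equation}
for $\phi\in\cS_t^s(\rd)$ ($\phi\in\Sigma_t^s(\rd)$).

\item We have $\cE_s^E=\cG_s^E$ and $\cE_{0,s}^E=\cG_{0,s}^E$. Through
the form $(\cdo,\cdo)_E$ and \eqref{Eq:Action},
$$
(\cE_s^E)'=(\cG_s^E)'=(\cS_t^{E,s})'
\quad\text{and}\quad
(\cE_{0,s}^E)'=(\cG_{0,s}^E)'.
$$
If $\Sigma_t^s(\rd)\ne\{0\}$, that is, if $s+t>1$, then also
$$
(\cG_{0,s}^E)'=(\Sigma_t^{E,s})'.
$$
\end{enumerate}
All these identifications are homeomorphisms.
\end{thm}

\begin{rem}\label{Rem:Border}
In \cite{ToNa} the last equality is stated for $s+t\ge1$,
$(s,t)\ne(\frac12,\frac12)$, which was then taken to be the condition for
$\Sigma_t^s(\rd)\ne\{0\}$. That condition was corrected by Petersson
\cite{Pe}. If $s+t=1$, then $(\Sigma_t^{E,s})'=\{0\}$ by
\eqref{Eq:NonTriv}, while $(\cG_{0,s}^E)'$ contains the constants. Thus
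the hypothesis $s+t>1$ is necessary.
\end{rem}

From now on $c(f,\alpha)$ also denotes the coefficients which Theorem
\ref{Thm:Main} assigns to a periodic distribution $f$.

\begin{thm}\label{Thm:STFT}
Let $\phi\in\cS_t^s(\rd)\setminus0$ ($\phi\in\Sigma_t^s(\rd)\setminus0$),
and let $f$ be a periodic element in the dual of some Gelfand-Shilov space
which contains $\phi$.
\begin{enumerate}
\item $f\in(\cE_s^E)'$ ($f\in(\cE_{0,s}^E)'$) exactly when
$|V_\phi f(x,\xi)|\lesssim e^{r|\xi|^{1/s}}$ for every (some) $r>0$.

\item $f\in\cE_s^E$ ($f\in\cE_{0,s}^E$) exactly when
$|V_\phi f(x,\xi)|\lesssim e^{-r|\xi|^{1/s}}$ for some (every) $r>0$.

\item If $f$ is as in {\rm(1)} and $g$ is as in {\rm(2)}, then
$V_\phi f\,\overline{V_\phi g}\in L^1(E\times\rd)$ and
$$
\iint_{E\times\rd}V_\phi f\,\overline{V_\phi g}\,dx\,d\xi
=|E|\,\nm\phi{L^2}^2\,(f,g)_E.
$$
\end{enumerate}
\end{thm}

The part of Theorem \ref{Thm:Main} which takes place on the torus is
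classical (cf.\ \cite{DaRu,GoGo,Pil}). With the weights $w_{s,h}$ its
proof takes a few lines.

\begin{prop}\label{Prop:Torus}
We have $\cE=\cG$ and $\cE'=\cG'$, also topologically.
\end{prop}

\begin{proof}
We have $|\alpha^\mu c(g,\alpha)|\le\nm{\partial^\mu g}{L^\infty}$ and
$\nm{\chi_\alpha}{E,h}=w_{s,h}(\alpha)$. Together with \eqref{Eq:Sum} this
gives
$$
\nm{c(g,\cdo)w_{s,h}}{\ell^\infty}\le\nm g{E,h},
\qquad
\sum_\alpha\nm{c(\alpha)\chi_\alpha}{E,Ah}
\le C_h\nm{c\,w_{s,h}}{\ell^\infty}.
$$
Hence $\cE=\cG$, and Fourier series converge in $\cE$. So if $u\in\cE'$
and $c(\alpha)=u(\chi_{-\alpha})$, then
$u(\overline g)=\sum c(\alpha)\overline{c(g,\alpha)}$, and
$\nm{c/w_{s,h}}{\ell^\infty}$ is at most the norm of $u$ with respect to
$\nm\cdo{E,h}$. Conversely, for any $c\in\cG'$ this sum is bounded by
$C_h\nm{c/w_{s,Ah}}{\ell^\infty}\nm g{E,h}$, by \eqref{Eq:Sum}. It
therefore defines an element $u\in\cE'$ with
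$u(\chi_{-\alpha})=c(\alpha)$.
\end{proof}

For the remaining part we need some standard consequences of the
definition of $\nm\cdo h$, which we prove for completeness.

\begin{lemma}\label{Lem:Basic}
If $\phi\in B_h$, then
\begin{gather}
|\phi(x)|\,w_{t,h}(x)\le\nm\phi h,
\qquad
|\widehat\phi(\xi)|\,w_{s,h}(\xi)\le C_h\nm\phi h,
\label{Eq:Decay}
\\
\nm{\chi_\xi\,\phi(\cdo-x)}{2h}\le w_{t,h}(x)\,w_{s,h}(\xi)\,\nm\phi h.
\label{Eq:Shift}
\end{gather}
If $f\in X'$ and $\phi,\psi\in X$, then
$(f*\phi)(x)=\scal f{\phi(x-\cdo)}$ is continuous in $x$, and
\eqref{Eq:Comm} holds.
\end{lemma}

\begin{proof}
The first estimate is the case $\mu=0$ in the definition of the norm. The
second follows from
$$
|\xi^\mu\widehat\phi(\xi)|\le\nm{\partial^\mu\phi}{L^1}
\le C\max_{|\nu|\le d+1}\nm{x^\nu\partial^\mu\phi}{L^\infty}.
$$
For \eqref{Eq:Shift}, expand $y^\nu\partial_y^\mu(\chi_\xi(y)\phi(y-x))$
by Leibniz' rule and by $y=x+(y-x)$. Counted with multiplicity, there are
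$2^{|\mu+\nu|}$ terms, of modulus
$$
|\xi^{\mu_1}|\,|x^{\nu_1}|\,|(y-x)^{\nu_2}\partial^{\mu_2}\phi(y-x)|,
\qquad\mu_1+\mu_2=\mu,\quad\nu_1+\nu_2=\nu.
$$
Since $\mu_1!\mu_2!\le\mu!$ and $\nu_1!\nu_2!\le\nu!$, each is at most
$h^{|\mu+\nu|}\mu!^s\nu!^t$ times the right-hand side of
\eqref{Eq:Shift}. This proves \eqref{Eq:Shift}. In particular,
translations and modulations are continuous operators on $X$.

From $n+1\le2^n$ we get $\nm{\partial_j\phi}{2^sh}\le h\nm\phi h$. By
\eqref{Eq:Shift} and the mean value theorem, $y\mapsto\phi(\cdo-y)$ is
thus locally Lipschitz with values in $B_{2^{s+1}h}\subseteq B_{2Ah}$.
Hence $f*\phi$ is continuous. If $\phi,\psi\in B_h$, then the integrand in
$$
\phi*\psi=\int_{\rd}\psi(y)\,\phi(\cdo-y)\,dy
$$
is continuous with values in $B_{2Ah}$. By \eqref{Eq:Decay} and
\eqref{Eq:Shift}, its norm there is at most
$\nm\phi h\nm\psi h\,w_{t,Ah}(y)/w_{t,h}(y)$, which is integrable by
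\eqref{Eq:Sum}. So the integral converges, as an improper Riemann
integral, in $B_{2Ah}$ for some (every) $h$, and therefore in $X$.
Applying the continuous form $\theta\mapsto(f*\theta)(x)$ gives
$f*(\phi*\psi)=(f*\phi)*\psi$. The left-hand side is symmetric in $\phi$
and $\psi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:Main}]
Let $c\in\cG'$. Since
$\scal{\chi_\alpha}\phi=(2\pi)^{d/2}\widehat\phi(-\alpha)$, we get from
\eqref{Eq:Decay} and \eqref{Eq:Sum} that
\begin{equation}\label{Eq:TBound}
\sum_\alpha\nm{c(\alpha)\chi_\alpha}h'
\le C_h\nm{c/w_{s,Ah}}{\ell^\infty}.
\end{equation}
Hence $Tc=\sum c(\alpha)\chi_\alpha$ converges in $X'$ to a periodic
element, \eqref{Eq:Action} holds with absolute convergence, and
$T:\cG'\to X'$ is continuous. This proves (1). With $\phi(x-\cdo)$ as test
function, \eqref{Eq:Action} becomes
\begin{equation}\label{Eq:TConv}
(Tc)*\phi=(2\pi)^{d/2}\sum_\alpha
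c(\alpha)\widehat\phi(\alpha)\chi_\alpha .
\end{equation}

In view of Proposition \ref{Prop:Torus} and \eqref{Eq:NonTriv}, it remains
to invert $T$ on the periodic elements when $X\ne\{0\}$. A non-zero
element of $X$ has a non-zero Fourier transform, so by modulating it and
multiplying by a constant we find $\psi\in X$ with $\int\psi\,dx=1$. Put
$\psi_\alpha=\chi_\alpha\psi$, so that
$(2\pi)^{d/2}\widehat{\psi_\alpha}(\alpha)=1$. For $f\in X'$ define
\begin{equation}\label{Eq:SDef}
\begin{aligned}
(Sf)(\alpha)&=|E|^{-1}\int_E(f*\psi_\alpha)\,\chi_{-\alpha}\,dx
\\
&=|E|^{-1}\int_E\scal f{\chi_{-\alpha}\,\psi(x-\cdo)}\,dx .
\end{aligned}
\end{equation}
Since $E$ is bounded, \eqref{Eq:Shift} gives
$$
|(Sf)(\alpha)|\le C_h\nm\psi h\,\nm f{2h}'\,w_{s,h}(\alpha).
$$
Here $\nm\psi h$ is finite for every large $h$ (for every $h$). Hence $S$
maps $X'$ continuously into $\cG'$. Taking $\phi=\psi_\alpha$ in
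\eqref{Eq:TConv} shows that $STc=c$.

Now let $f\in X'$ be periodic and let $\phi\in X$. Then $f*\phi$ and
$f*\psi_\alpha$ are continuous and periodic, and
$(f*\phi)*\psi_\alpha=(f*\psi_\alpha)*\phi$. Comparing the Fourier
coefficients of order $\alpha$ by \eqref{Eq:ConvCoeff}, we obtain
$$
c(f*\phi,\alpha)=(2\pi)^{d/2}(Sf)(\alpha)\,\widehat\phi(\alpha).
$$
By \eqref{Eq:TConv}, these are also the Fourier coefficients of
$(TSf)*\phi$. So the two functions are equal, and their values at the
origin give $\scal f{\check\phi}=\scal{TSf}{\check\phi}$. Thus $f=TSf$.
\end{proof}

\begin{rem}
Formula \eqref{Eq:SDef} computes $c(f,\alpha)$ from any $\psi\in X$ with
integral one. Moving the integral inside the bracket gives the classical
formula, with $\eta=\mathbf 1_E*\psi$ (cf.\ \cite[Lemma 3.1]{DeVi}). The
proof above makes no use of this function.
\end{rem}

\begin{proof}[Proof of Theorem \ref{Thm:STFT}]
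By \eqref{Eq:Action},
\begin{equation}\label{Eq:STFTSeries}
e^{i\scal x\xi}V_\phi f(x,\xi)
=\sum_\alpha c(f,\alpha)\overline{\widehat\phi(\alpha-\xi)}\chi_\alpha(x).
\end{equation}
This is an absolutely convergent Fourier series in $x$. Therefore
\begin{align}
|c(f,\alpha)\widehat\phi(\alpha-\xi)|
&\le|E|^{-1}\int_E|V_\phi f(x,\xi)|\,dx,
\label{Eq:Lower}
\\
\sup_x|V_\phi f(x,\xi)|
&\le\sum_\alpha|c(f,\alpha)\widehat\phi(\alpha-\xi)|.
\label{Eq:Upper}
\end{align}
Let $K=2^{1/s}$. For real $\rho$, put $\rho'=K\rho$ if $\rho\ge0$ and
$\rho'=\rho/K$ if $\rho<0$. Since
$|\xi+\eta|^{1/s}\le K(|\xi|^{1/s}+|\eta|^{1/s})$, we have
$$
\rho|\eta|^{1/s}\le\rho'|\xi|^{1/s}+K|\rho|\,|\xi-\eta|^{1/s},
\qquad\xi,\eta\in\rd.
$$
If $|V_\phi f(x,\xi)|\lesssim e^{\rho|\xi|^{1/s}}$, take
$\xi=\alpha-\xi_0$ in \eqref{Eq:Lower}, where $\widehat\phi(\xi_0)\ne0$.
This gives $|c(f,\alpha)|\lesssim e^{\rho'|\alpha|^{1/s}}$.

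Conversely, $|\widehat\phi(\xi)|\lesssim e^{-r_0|\xi|^{1/s}}$ for some
(every) $r_0>0$, by \eqref{Eq:Decay}. If
$|c(f,\alpha)|\lesssim e^{\rho|\alpha|^{1/s}}$ and $K|\rho|<r_0$, then
\eqref{Eq:Upper} gives $|V_\phi f(x,\xi)|\lesssim e^{\rho'|\xi|^{1/s}}$.
The restriction on $\rho$ is harmless, since only small $|\rho|$ matter
(since $r_0$ is arbitrary). Hence (1) and (2) follow from Proposition
\ref{Prop:Torus}.

The integrability in (3) follows from (1) and (2). By
\eqref{Eq:STFTSeries} and Parseval's formula,
$$
\int_EV_\phi f(x,\xi)\overline{V_\phi g(x,\xi)}\,dx
=|E|\sum_\alpha c(f,\alpha)\overline{c(g,\alpha)}\,
|\widehat\phi(\alpha-\xi)|^2,
$$
and integration with respect to $\xi$ gives (3).
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%
\section{Periodic elements in modulation spaces}\label{sec3}
%%%%%%%%%%%%%%%%%%%%%%%

The next theorem extends results for $q\in[1,\infty]$ such as
\cite[Proposition 5.1]{RuSuToTo}. It is proved in \cite{ToNa} by Gabor
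expansions in quasi-Banach modulation spaces. We deduce it from
\eqref{Eq:Lower} and \eqref{Eq:Upper}. Exponents below one are handled by
an absorption argument for maximal functions, borrowed from the theory of
Hardy and Besov spaces (see \cite{StTo,Ry}). The local $L^p$ quasi-norms
which appear were also considered, with other methods, in \cite{To}.

\begin{thm}\label{Thm:Mod}
Let $\omega$, $\bq$, $\sB$ and $\sB_0$ be as in Subsection
\ref{subsec:Mod}. The periodic elements of $M^\infty(\omega,\sB)$, and
those of $W^\infty(\omega,\sB)$, are exactly the elements of
$\cE^E(\omega,\sB_0)$. The three quasi-norms are equivalent on this space.
\end{thm}

\begin{proof}
If $c\,\omega\in\sB_0$, then $|c(\alpha)|\lesssim e^{R|\alpha|}$, so
$c\in(\cG_{1/2}^E)'$. Also $\nm fW\le\nm fM$. By Theorem \ref{Thm:Main} it
is therefore enough to prove
\begin{equation}\label{Eq:Goal}
\nm fM\lesssim\nm{a\omega}{\sB_0}\lesssim\nm fW,
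\qquad a=|c(f,\cdo)|,
\end{equation}
for periodic $f\in(\cS_{1/2}^{1/2})'(\rd)$.

Let $p=\min(1,q_1,\dots,q_d)$. For $F\ge0$ and $\delta>0$ put
$$
F_\delta^*(\xi)=\sup_{\gamma\in\Lambda'}F(\xi+\gamma)e^{-\delta|\gamma|^2}.
$$
The functional $\nm\cdo\sB^p$ is countably subadditive and translation
invariant. Bounding the supremum by the sum and using
\eqref{Eq:Moderate}, we get
\begin{equation}\label{Eq:Max}
\nm{F_\delta^*\omega}\sB\lesssim\nm{F\omega}\sB,
\end{equation}
and likewise for $\sB_0$. If $Q$ is a translate of $\varepsilon E'$ with
$0<\varepsilon\le1$, then for all sequences $b$,
\begin{equation}\label{Eq:Step}
\Big\Vert\,\omega\sum_\alpha b(\alpha)\mathbf 1_{\alpha+Q}\Big\Vert_\sB
\asymp\nm{b\,\omega}{\sB_0}.
\end{equation}

Since $\widehat\phi$ has Gaussian decay, \eqref{Eq:Upper} provides a
$\kappa>0$ such that
\begin{equation}\label{Eq:Pointwise}
\sup_x|V_\phi f(x,\alpha+\eta)|
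\lesssim\sum_\gamma a(\alpha+\gamma)e^{-2\kappa|\gamma|^2}
\lesssim a_\kappa^*(\alpha),
\end{equation}
uniformly for $\eta$ in any bounded set. With $Q=E'$, the first inequality
in \eqref{Eq:Goal} follows from \eqref{Eq:Max}--\eqref{Eq:Pointwise}.

For the second inequality, choose $Q$ such that $|\widehat\phi(-\eta)|$ is
bounded below for $\eta\in Q$, and let
$G(\xi)=\nm{V_\phi f(\cdo,\xi)}{L^p(E)}$. By \eqref{Eq:Lower} and
\eqref{Eq:Pointwise},
\begin{equation}\label{Eq:Interp}
a(\beta)\lesssim G(\beta+\eta)^p\,a_\kappa^*(\beta)^{1-p},
\qquad\eta\in Q.
\end{equation}
Let $\delta=\kappa p/(1+p)$. Then
$\delta|\gamma+\gamma'|^2\le(1+p)\delta|\gamma|^2+\kappa|\gamma'|^2$,
which gives
$$
a_\kappa^*(\alpha+\gamma)\le a_\delta^*(\alpha)e^{(1+p)\delta|\gamma|^2}.
$$
Insert this in \eqref{Eq:Interp} with $\beta=\alpha+\gamma$, multiply by
$e^{-\delta|\gamma|^2}$, and take the supremum over $\gamma$. The result
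is
$$
a_\delta^*(\alpha)\lesssim
G_{p\delta}^*(\alpha+\eta)^p\,a_\delta^*(\alpha)^{1-p}.
$$
By Theorem \ref{Thm:Main}, $a(\beta)\lesssim e^{r|\beta|^2}$ for every
$r>0$, so $a_\delta^*(\alpha)$ is finite. Hence
$a(\alpha)\le a_\delta^*(\alpha)\lesssim G_{p\delta}^*(\alpha+\eta)$ for
$\eta\in Q$. Now \eqref{Eq:Step}, \eqref{Eq:Max} and Minkowski's
inequality for the exponents $q_j/p\ge1$ give
$$
\nm{a\omega}{\sB_0}^p\lesssim\nm{G\omega}\sB^p
\le\int_E\nm{\omega V_\phi f(x,\cdo)}\sB^p\,dx\le|E|\,\nm fW^p .
$$
This proves \eqref{Eq:Goal}.
\end{proof}

\subsection{Duality properties}

The duality theorem of \cite{ToNa} is now a statement about sequences, and
we conclude as in that paper.

\begin{cor}
Let $\bq\in[1,\infty)^d$ have the conjugate exponents $\bq'$. The form
$(\cdo,\cdo)_E$ identifies the dual of the periodic subspace of
$M^\infty(\omega,L^{\bq})$ with the periodic subspace of
$M^\infty(1/\omega,L^{\bq'})$. In particular this applies to
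$M^{\infty,q}_{(\omega)}$ and $M^{\infty,q'}_{(1/\omega)}$ when
$1\le q<\infty$.
\end{cor}

\begin{proof}
By Theorem \ref{Thm:Mod}, the maps $f\mapsto c(f,\cdo)\omega$ and
$g\mapsto c(g,\cdo)/\omega$ are isomorphisms from the two subspaces onto
$\ell^{\bq}$ and $\ell^{\bq'}$. They turn $(f,g)_E$ into the $\ell^2$
form, under which $\ell^{\bq'}$ is the dual of $\ell^{\bq}$ (see
\cite{BePa}).
\end{proof}

\end{document}
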